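# Gabriel's geodesic order on partitions from one counting identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriel introduced a geodesic order on set partitions, factored it into two simpler orders, and determined its Hasse diagram and Möbius function. We obtain this theorem by rescaling one elementary counting identity and setting a parameter equal to zero. The same identity gives his moment–cumulant theorem at all orders in $1/N$ at once. His generalized Kreweras complement comes from evaluating one scalar product in four ways.

## 1. Previous work and what is new

Gabriel [G] developed the combinatorics of permutation-invariant random matrices around an order on set partitions. His central theorem is the complete description of this order (Results 3 and 4 of [G]), which is **Theorem A** below. We also reprove its two principal applications:

- **Theorem B** gives the generalized Kreweras complement and the embeddings of the partition and noncrossing partition lattices (Results 1, 2, 5 and 6).
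- **Theorem C** gives the limit theorems for moments, cumulants, products and semigroups, including all orders of fluctuation (Results 8 and 9, and §6).

These statements are Gabriel's, and his are the only earlier proofs of them in full that I know. We do not treat his Hopf-algebraic formalism, his projections, or his side results on Brauer diagrams.

Several ingredients are classical. The triangular factorization of matrices such as $(N^{|p\vee q|})$ goes back to Wilf [W] and Lindström [L]. The inverse of this matrix is the Weingarten matrix of the symmetric group, whose formula and leading term appear in [BC, §1] and [CN, §2]. The matrix model of the partition algebra is standard [HR] and is also used in [G]. The description of noncrossing partitions by geodesic permutations is Biane's [B]. We prove what we need of each.

**What is new is the proof.** Gabriel first develops the order combinatorially and then applies it to asymptotics. We reverse the logic, using two observations.

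1. After a diagonal rescaling, the Lindström–Wilf factorization is a polynomial identity in $t=1/N$. Its constant term is Gabriel's factorization, and the constant term of its inverse is his Möbius formula.
2. Once partition matrices are normalized to have trace one, the scalars in their products can be found by taking a trace. This removes the bookkeeping of blocks and loops.

No result of [G] is used. Section 5 lists the arguments that become unnecessary.

## 2. The geodesic order

Consider the partitions of a finite set $X$. Write $|p|$ for the number of blocks of $p$, and $p\trianglelefteq q$ if $p$ is finer than $q$. The join and meet for this order are $\vee$ and $\wedge$. A *merge* replaces two blocks by their union. Two partitions are *adjacent* if they differ by one merge.

Let $Z$ be the matrix with $Z(p,q)=1$ if $p\trianglelefteq q$, and $0$ otherwise. Its inverse $\mu=Z^{-1}$ is the usual Möbius function. For $r\trianglelefteq p$,
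$$\mu(r,p)=\prod_{B\in p}(-1)^{n_B-1}(n_B-1)!,$$
where $n_B$ is the number of blocks of $r$ inside $B$ [S, Example 3.10.4]. As in [G], this textbook formula serves only to make the answer explicit.

Fix any base partition $b$, and put
$$c(p)=|p\vee b|,\qquad s(p)=|p|-c(p),\qquad d(p,q)=\tfrac12(|p|+|q|)-|p\vee q|.$$
The *defect* is
$$\operatorname{df}(q,p)=d(b,q)+d(q,p)-d(b,p)=c(p)+s(q)-|p\vee q|.\tag{1}$$
Gabriel's three relations are:

- $q\le p$ if $\operatorname{df}(q,p)=0$;
- $q\dashv p$ if $p\trianglelefteq q$ and $c(q)=c(p)$;
- $q\sqsupset p$ if $q\trianglelefteq p$ and $s(q)=s(p)$.

Let $G,C,S$ be the $0$–$1$ matrices whose $(p,q)$ entries record these three conditions, respectively. The last two relations are clearly partial orders.

**Theorem A** ([G, Theorems 2.1–2.6]).

1. *The function $d$ is a metric, equal to half the distance in the adjacency graph. The relation $\le$ is a partial order.*
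2. *We have $G=CS$. That is, $q\le p$ if and only if $q\sqsupset r\dashv p$ for some $r$, and then $r=p\vee q$.*
3. *With $r=p\wedge q$, the Möbius function of $\le$ is*
$$\mu_\le(q,p)=G^{-1}(p,q)=\begin{cases}\mu(r,p)\,\mu(r,q)&\text{if } q\dashv r\sqsupset p,\\ 0&\text{otherwise.}\end{cases}$$
4. *The covering relations of $\le$ are those of $\dashv$ together with those of $\sqsupset$. Their underlying pairs are exactly the adjacent pairs.*

**Proof.** A merge lowers $|p|$ by one and lowers $|p\vee b|$ by zero or one. Hence:
$$\text{a merge lowers one of } c,s \text{ by one and fixes the other.}\tag{2}$$

Count the maps $X\to\{1,\dots,N\}$ that are constant on the blocks of $p$ and of $q$, according to their partition $r$ into fibres:
$$N^{|p\vee q|}=\sum_{r\trianglerighteq p\vee q}N(N-1)\cdots(N-|r|+1).$$
Put $t=1/N$ and $w_r=\prod_{0\le j<|r|}(1-jt)$. Dividing by $N^{c(p)+s(q)}$ gives
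$$\boxed{\;t^{\operatorname{df}(q,p)}=\sum_{r\trianglerighteq p\vee q}t^{c(p)-c(r)}\;w_r\;t^{s(q)-s(r)}.\;}\tag{3}$$
This holds for every $N$, so it is an identity in the variable $t$.

Let $G_t(p,q)$ be the left side of (3). Write $t^c,t^s,W_t$ for the diagonal matrices with entries $t^{c(r)},t^{s(r)},w_r$. Then (3) reads
$$G_t=C_tW_tS_t,\qquad C_t=t^{c}Zt^{-c},\qquad S_t=t^{-s}Z^{\mathsf T}t^{s}.$$
Inverting the three factors gives
$$G_t^{-1}(p,q)=\sum_{r\trianglelefteq p\wedge q}t^{s(r)-s(p)}\;\frac{\mu(r,p)\mu(r,q)}{w_r}\;t^{c(r)-c(q)}.\tag{4}$$
By (2), every exponent on the right sides of (3) and (4) is nonnegative. At $t=0$ we have $C_0=C$, $W_0=I$ and $S_0=S$.

*Part 1.* The right side of (3) is a polynomial, so $\operatorname{df}\ge0$. Since $b$ is arbitrary, this is the triangle inequality. Also $d$ is symmetric and nonnegative, and it vanishes only when $p=p\vee q=q$. In any metric space, "$q$ lies between $b$ and $p$" is a partial order. Adjacent partitions are at distance $\frac12$, so a path from $p$ to $q$ has at least $2d(p,q)$ edges. Merging up to $p\vee q$ and then splitting down to $q$ attains this bound.

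*Part 2.* Set $t=0$ in (3) to get $G=CS$. The term indexed by $r$ has total exponent $c(p)+s(q)-|r|\ge0$. This is strictly smallest at $r=p\vee q$, so no other term can survive.

*Part 3.* Set $t=0$ in (4). The total exponent $|r|-s(p)-c(q)\ge0$ is strictly smallest at $r=p\wedge q$, so again no other term can survive. That term survives exactly when $s(r)=s(p)$ and $c(r)=c(q)$.

*Part 4.* Along a chain of merges $c$ and $s$ are monotone, so each is constant if it agrees at the two ends. Thus $\dashv$ and $\sqsupset$ are generated by their adjacent pairs. By part 2, these two orders together generate $\le$. So every cover in any of the three orders is an adjacent pair.

Conversely, by (2), an adjacent pair is related by exactly one of $\dashv$ and $\sqsupset$. It is a cover, because $q<x<p$ would give $d(q,p)=d(q,x)+d(x,p)\ge1$. ∎

The proof of part 4 also gives Gabriel's descriptions by admissible gluings and splits. One descends in $\dashv$ by merges that preserve $c$, and in $\sqsupset$ by splits that raise $c$.

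**Remark.** The same proof gives Theorem A for every finite upper semimodular lattice, with $|p|$ the corank and with covers in place of merges. Statement (2) is then semimodularity. Identity (3) holds by Möbius inversion with $w_r=\sum_{x\trianglerighteq r}\mu(r,x)t^{|r|-|x|}$, which again has constant term $1$. The metric is already known in that generality; see [FR].

## 3. The Kreweras complement

From now on $X=\{1,\dots,k,1',\dots,k'\}$, and $\mathcal P_k$ is its set of partitions. A permutation $\sigma$ is identified with the partition into the pairs $\{i,\sigma(i)'\}$. The base is $b=\mathrm{id}$.

We use the usual operations on diagrams. The transpose $p^{\mathsf T}$ exchanges primed and unprimed points, and $p\otimes q$ places two diagrams side by side. To form $p\circ q$, identify the unprimed row of $p$ with the primed row of $q$, take connected components, and erase this middle row. Let $\ell(p,q)$ be the number of components erased entirely. Define
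$$\eta(p,q)=s(p)+s(q)-s(p\circ q)-\ell(p,q).$$
Since $d(\mathrm{id},p)=s(p)+\frac12(k-|p|)$, the assertion $\eta\ge0$ is Gabriel's inequality
$$d(\mathrm{id},p\circ q)\le d(\mathrm{id},p)+d(\mathrm{id},q)-\tfrac12\bigl(k+|p\circ q|-|p|-|q|\bigr)-\ell(p,q).$$
The *Kreweras complement* of $p$ in $r$ is the set
$$K_r(p)=\{q:\ p\circ q=r,\ \eta(p,q)=0\}.$$
Write $p\prec r$ if this set is nonempty. Finally, let $\tau=(1,k+1)\cdots(k,2k)\in\mathcal P_{2k}$, and let $\gamma$ be the cycle $(1,2,\dots,k)$.

**Theorem B** ([G, Theorems 3.1–3.6, Proposition 3.1, Lemma 3.7]).

1. *For all $p,q,r\in\mathcal P_k$,*
$$\begin{aligned}\eta(p,q)+\operatorname{df}(p\circ q,r)&=\operatorname{df}(p,r)+\operatorname{df}(q,p^{\mathsf T}\circ r)\\&=\operatorname{df}(q,r)+\operatorname{df}(p,r\circ q^{\mathsf T})\\&=\operatorname{df}\bigl(p\otimes q,(r\otimes\mathrm{id})\circ\tau\bigr).\end{aligned}$$
2. *We have $\eta\ge0$. If $q\in K_r(p)$, then $p\le r$ and $q\le r$. The relation $\prec$ is a partial order.*
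3. *If $p\le r_1\otimes r_2$, then $p=p_1\otimes p_2$ with $p_i\le r_i$. The same holds for $\prec$.*
4. *Under $\le$, the partitions coarser than $\mathrm{id}$ form a copy of the partition lattice of $\{1,\dots,k\}$. On permutations, $d$ is the transposition distance. The permutations $\sigma\le\gamma$ form a copy of the noncrossing partition lattice, and for these $K_\gamma(\sigma)$ consists of the classical Kreweras complement alone.*

### The matrix model

Take $N\ge2k$ and $t=1/N$. A map $x:X\to\{1,\dots,N\}$ specifies an entry of an $N^k\times N^k$ matrix: its primed values give the row and its unprimed values give the column. Let $R_p$ have entry $1$ where $x$ is constant on the blocks of $p$, and $0$ elsewhere. Put $\langle A,B\rangle=\operatorname{Tr}(A^{\mathsf T}B)$. Counting free indices gives
$$R_pR_q=N^{\ell(p,q)}R_{p\circ q},\qquad \langle R_p,R_q\rangle=N^{|p\vee q|}.$$
Also $R_p^{\mathsf T}=R_{p^{\mathsf T}}$ and $R_{\mathrm{id}}=I$, so $\operatorname{Tr}R_p=N^{c(p)}$.

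Introduce the two normalizations
$$e_p=t^{s(p)}R_p,\qquad f_p=t^{c(p)}R_p.$$
By the definitions,
$$e_pe_q=t^{\eta(p,q)}e_{p\circ q},\qquad \langle e_q,f_p\rangle=t^{\operatorname{df}(q,p)},\qquad \operatorname{Tr}f_p=1.\tag{5}$$
It follows that
$$\boxed{\;e_p^{\mathsf T}f_r=t^{\operatorname{df}(p,r)}f_{p^{\mathsf T}\circ r},\qquad f_re_q^{\mathsf T}=t^{\operatorname{df}(q,r)}f_{r\circ q^{\mathsf T}}.\;}\tag{6}$$
Indeed, in each equation the left side is a scalar multiple of the trace-one matrix on the right. The scalar is therefore its trace, which is given by (5).

### Proof of Theorem B

*Part 1.* We have
$$\langle e_pe_q,f_r\rangle=\langle e_q,e_p^{\mathsf T}f_r\rangle=\langle e_p,f_re_q^{\mathsf T}\rangle=\langle e_p\otimes e_q,(f_r\otimes I)R_\tau\rangle.$$
The last equality holds because $R_\tau$ swaps the two tensor factors, so that $\operatorname{Tr}((A\otimes B)R_\tau)=\operatorname{Tr}(AB)$. For the same reason $(f_r\otimes I)R_\tau$ has trace one, and so it equals $f_{(r\otimes\mathrm{id})\circ\tau}$. Also $e_p\otimes e_q=e_{p\otimes q}$. By (5) and (6), the four scalar products are $t$ raised to the four stated quantities.

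*Part 2.* Take $r=p\circ q$ in part 1. Since defects are nonnegative,
$$\eta(p,q)\ge\max\{\operatorname{df}(p,r),\operatorname{df}(q,r)\}\ge0.$$
This proves the first two claims, and hence the antisymmetry of $\prec$.

By (5), $q\in K_r(p)$ means exactly that $e_pe_q=e_r$. Reflexivity follows from $e_{\mathrm{id}}=I$. If $e_pe_q=e_r$ and $e_re_{q'}=e_{r'}$, then
$$e_{r'}=e_p(e_qe_{q'})=t^{\eta(q,q')+\eta(p,q\circ q')}e_{r'}.$$
Both values of $\eta$ must vanish, so $p\prec r'$.

*Part 3.* Let $p\le r=r_1\otimes r_2$. Theorem A(2) gives $c(p\vee r)=c(r)$, so $p\trianglelefteq r\vee\mathrm{id}$. Hence $p$ splits as $p_1\otimes p_2$. If $q\in K_r(p)$, then $q\le r$ splits too. Both claims follow because $\operatorname{df}$ and $\eta$ are nonnegative and additive under $\otimes$.

*Part 4.* If $p,q\trianglerighteq\mathrm{id}$, then $c(p)=|p|$ and $s(q)=0$. By (1), $q\le p$ is then equivalent to $q\trianglelefteq p$. Restriction to $\{1,\dots,k\}$ gives the first isomorphism.

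For permutations we recall Biane's argument. Multiplying by a transposition either joins two cycles or *cuts* one cycle into two arcs, each of which closes into a cycle. Every such cut can occur. Hence $d(\sigma,\pi)=k-\operatorname{cyc}(\sigma^{-1}\pi)$ is the transposition distance, where $\operatorname{cyc}$ counts cycles. The relation $\sigma\le\pi$ says that this distance equals $\operatorname{cyc}\sigma-\operatorname{cyc}\pi$. Equivalently, $\sigma$ is reached from $\pi$ by cuts alone.

For a noncrossing partition $\alpha$, let $\sigma_\alpha$ cycle through each block in increasing order. A cut keeps the cycles increasing and noncrossing. So every permutation below $\sigma_\beta$ is $\sigma_\alpha$ for some noncrossing $\alpha\trianglelefteq\beta$.

Conversely, let $\alpha\trianglelefteq\beta$ be distinct and noncrossing. Choose a block $B$ of $\beta$ that is not a block of $\alpha$, and a block $A\subset B$ of $\alpha$ with $\max A-\min A$ least. Since $\alpha$ is noncrossing, $A$ is an interval of $B$. Cut it off and repeat to obtain $\sigma_\alpha\le\sigma_\beta$.

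Finally, the only solution of $\sigma\circ q=\gamma$ is $q=\sigma^{-1}\gamma=\sigma^{\mathsf T}\circ\gamma$. Part 1 gives $\eta(\sigma,q)=\operatorname{df}(\sigma,\gamma)$, so $K_\gamma(\sigma_\alpha)=\{\sigma_\alpha^{-1}\gamma\}$. Draw the blocks of $\alpha$ as disjoint polygons inscribed in a disc. The classical complement [K] groups the boundary arcs $(i,i+1)$ by the region they border. Around a region, arc $i$ is followed by arc $\sigma_\alpha^{-1}(i+1)$. The groups are therefore the cycles of $\sigma_\alpha^{-1}\gamma$. ∎

## 4. Moments, cumulants and fluctuations

Let $R_p^\circ$ have entry $1$ where the fibre partition of $x$ is exactly $p$, and $0$ elsewhere. For $N\ge2k$ these matrices are nonzero with disjoint supports, and
$$R_p=\sum_{r\trianglerighteq p}R_r^\circ.\tag{7}$$
So $(R_p)$ and $(R_p^\circ)$ are bases of the same space, which we identify with the partition algebra $\mathbb C[\mathcal P_k(N)]$.

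For $E$ in this algebra, Gabriel's *cumulants* and *moments* are given by
$$E=\sum_p\kappa_p(E)\,e_p,\qquad m_p(E)=\langle E,f_p\rangle.$$
The *exclusive* cumulants $\kappa_p^\circ$ and moments $m_p^\circ$ are defined in the same way from $e_p^\circ=t^{s(p)}R_p^\circ$ and $f_p^\circ=t^{c(p)}R_p^\circ$.

By (7) and the identity $\langle e_q^\circ,f_r^\circ\rangle=\delta_{qr}w_r$, the three factors in (3) are the changes of coordinates between these four vectors:
$$\kappa^\circ=S_t\kappa,\qquad m^\circ=W_t\kappa^\circ,\qquad m=C_tm^\circ=G_t\kappa.\tag{8}$$
Expanding in the basis $(e_p)$ and using (5) and (6) gives the exact product formulas
$$\kappa_r(EF)=\sum_{p\circ q=r}t^{\eta(p,q)}\kappa_p(E)\kappa_q(F),\tag{9}$$
$$m_r(EF)=\sum_p t^{\operatorname{df}(p,r)}\kappa_p(E)\,m_{p^{\mathsf T}\circ r}(F)=\sum_q t^{\operatorname{df}(q,r)}m_{r\circ q^{\mathsf T}}(E)\,\kappa_q(F).\tag{10}$$

Fix $n\ge0$. A sequence of scalars or vectors *has an expansion* if it equals
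$$a^{(0)}+a^{(1)}t+\dots+a^{(n)}t^n+o(t^n)\qquad\text{as } t=1/N\to0.$$
For $n=0$ this is ordinary convergence. Below, $E,F,H$ denote sequences whose $N$th terms lie in $\mathbb C[\mathcal P_k(N)]$.

**Theorem C** ([G, Theorems 5.1–5.6, 5.8–5.10, 6.1, 6.3, 6.4]).

1. *If one of $\kappa(E),\kappa^\circ(E),m^\circ(E),m(E)$ has an expansion, then all four do. We then say that $E$ converges to order $n$. In that case, for $i\le n$,*
$$m_p^{(i)}=\sum_{q:\ \operatorname{df}(q,p)\le i}\kappa_q^{(i-\operatorname{df}(q,p))},$$
*and the limits satisfy*
$$m_p=\sum_{q\le p}\kappa_q=\sum_{q\dashv p}m_q^\circ,\qquad m_p^\circ=\kappa_p^\circ=\sum_{q\sqsupset p}\kappa_q.$$
*If each $E_N$ lies in the span of $\{R_p:p\in\mathcal A\}$ for a fixed $\mathcal A\subset\mathcal P_k$, it suffices that $m_p(E)$ has an expansion for every $p\in\mathcal A$.*

2. *In the basis $(e_p)$, the multiplication converges to the one in which $e_pe_q$ is $e_{p\circ q}$ if $q\in K_{p\circ q}(p)$, and $0$ otherwise. If $E$ and $F$ converge to order $n$, so does $EF$. Its coefficients are obtained by comparing powers of $t$ in (9) and (10). In particular, the limits satisfy*
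$$\kappa_r(EF)=\sum_{p\prec r}\ \sum_{q\in K_r(p)}\kappa_p(E)\kappa_q(F).$$

3. *Suppose that $\frac{d}{du}E_N(u)=H_NE_N(u)$, and that $H$ and $E(0)$ converge to order $n$. Then so does every $E(u)$, and for $i\le n$,*
$$\tfrac{d}{du}\kappa^{(i)}(E(u))=\kappa^{(i)}(HE(u)),\qquad \tfrac{d}{du}m^{(i)}(E(u))=m^{(i)}(HE(u)).$$
*The right sides are given by part 2.*

**Proof.** Scalar sequences with expansions form a ring. It contains every rational function of $t$ with no pole at $0$, and expansions multiply as polynomials modulo $t^{n+1}$.

*Part 1.* The polynomial matrices $S_t,W_t,C_t$ are invertible at $t=0$. So they and their inverses preserve the existence of expansions. The formulas are the coefficients of (8). For the last claim, apply the same argument to the $\mathcal A\times\mathcal A$ submatrix of $G_t$. At $t=0$ it is the matrix of a partial order, so it is unitriangular after reordering.

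*Part 2.* All exponents in (5), (9) and (10) are nonnegative integers. Compare coefficients.

*Part 3.* By (9), left multiplication by $H_N$ has matrix $L(t)+o(t^n)$ in the basis $(e_p)$, where $L$ is a polynomial. Likewise $\kappa(E_N(0))=v(t)+o(t^n)$, where $v$ is a polynomial. The matrix exponential is locally Lipschitz, so
$$\kappa(E_N(u))=y(u,t)+o(t^n),\qquad y(u,t)=\exp(uL(t))\,v(t).$$
The function $y$ is entire in $(u,t)$ and satisfies $\partial_uy=L(t)y$. Its Taylor coefficients in $t$ give the expansion and the equations for $\kappa$. Multiplying by $G_t$ gives the equations for $m$. ∎

## 5. Comparison with the original proof

| Statement | Argument in [G] | Argument here |
|---|---|---|
| Triangle inequality | Analysis of paths in the adjacency graph | Identity (3) has no pole |
| $G=CS$ | Lemma 2.1, a splitting of the defect, and a separate uniqueness computation | Set $t=0$ in (3) |
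| Möbius function | Lemma 2.3 on meets, the Rota–Hall chain formula, and a comparison of chains in different orders | Invert (3) and set $t=0$ |
| Four-defect identity | Four expansions into block counts, then trace computations that track erased loops | One scalar product, using (6) |
| Exclusive moments equal exclusive cumulants in the limit | Two limit theorems combined with $G=CS$ | $W_0=I$ |
| Higher-order moments and cumulants | Induction on the order, with remainder terms | The same proof as for $n=0$ |
| Higher-order products and semigroups | Auxiliary development algebras, lifts and evaluation morphisms | Coefficients of (9) and (10) |

The relation $m=G_t\kappa$, its use for $n=0$, the two triangular changes of coordinates in (8), and the product rule in (5) all appear in §5 of [G]. So does the deduction of transitivity of $\prec$ from associativity. The simplification comes from deriving the structure of the order from (3) itself, and from the trace normalization in (6).
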